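\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Correlated ice cubes: thermalization packets of any order and their optimal speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A thermalization packet is an auxiliary system, prepared beforehand, that removes slow modes from its joint relaxation with a target. Klich and Vucelja showed that near equilibrium a thermal packet can generically remove one nondegenerate slowest mode. Here we show that packets can remove arbitrarily many modes, for any finite target and arbitrarily far from equilibrium. Our packets consist of $N$ replicas of the target, coupled by exchange moves that leave the spectral gap unchanged. Independently prepared replicas can at most double the relaxation rate, and no preparation can multiply it by more than $N+1$. If no initial population exceeds twice its equilibrium value, classically correlated pairs attain $N+1$ exactly. Beyond this threshold the speedup is still linear in $N$. We find an explicit slope that every target can reach, and prove that it is the exact optimum for two-level targets. The same speedups are realized by single-temperature Boltzmann packets with a suitable Hamiltonian. They survive small perturbations of the dynamics and shorten the time needed to reach a finite tolerance.
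\end{abstract}

\maketitle

An ice cube saves time because the work of freezing it was done earlier. Klich and Vucelja recently turned this observation into a design problem~\cite{KV}. An auxiliary system, the \emph{thermalization packet}, is prepared independently of a target and then coupled to it and to a bath. The packet is \emph{perfect} if the joint initial state has no overlap with the slowest relaxation modes. Using the implicit function theorem, they showed that a perfect Boltzmann packet generically exists when the target is close to equilibrium and the slowest mode is nondegenerate. The next mode then sets the pace. Here we ask how far the idea can be taken: how many modes can a packet remove, for which targets, and how large must it be?

We answer these questions for packets made of $N$ replicas of an arbitrary target, coupled by energy-conserving exchanges. This is the natural extension of the two-qubit model of Ref.~\cite{KV}. It is also a fair test of the packet idea, because the coupling does not change the spectral gap, so that any gain in rate is due to the preparation.

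We find that correlations inside the packet are the decisive resource. Without them the speedup cannot exceed two, however large the packet. With them it grows in proportion to $N$ for every initial state. There is a sharp threshold when the largest initial population ratio $p(x)/\pi(x)$ equals two. Below it the optimal speedup is exactly $N+1$. Above it the speedup per replica is given by Eq.~\eqref{eq:s}, which is exact for two-level targets and a lower bound for all others.

The underlying mechanism is that of the strong Mpemba effect, in which a special initial state misses the slowest mode~\cite{LuRaz,Klich2019}. It has been observed in colloids~\cite{Kumar} and extended to open quantum systems~\cite{Carollo}; see Ref.~\cite{Review} for a review. What distinguishes the packet problem is that the state of the target is given and cannot be adjusted.

\emph{Spectral formulation and definitions ---}
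The target has a finite state space and an irreducible, diagonalizable generator $w$ with stationary distribution $\pi$. It starts in a state $p\ne\pi$. Left alone, its distance from equilibrium $\Delta_0(t)=\|e^{tw}p-\pi\|_1$ decays at some rate $\gamma$. This rate equals the spectral gap $\gamma_0$ of $w$ unless $p$ already misses the slowest modes.

We place the target at site $0$ and $N$ replicas at sites $1,\dots,N$ of a connected graph, and write $n=N+1$. The joint generator is
\begin{equation}
W=W_0+W_1=\sum_{i=0}^{N}w^{(i)}+\kappa\sum_{\langle ij\rangle}(\tau_{ij}-1),
\label{eq:W}
\end{equation}
where $\tau_{ij}$ exchanges the states of two sites. If $w$ obeys detailed balance, this is a bath-mediated kinetic coupling in the sense of Ref.~\cite{KV}. Let $\alpha$ be the smallest nonzero eigenvalue of the graph Laplacian. We assume that exchange is not the bottleneck,
\begin{equation}
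\kappa\alpha\ge N\gamma .
\label{eq:fast}
\end{equation}
On the complete graph $\alpha=n$, so $\kappa\ge\gamma$ suffices for all $N$.

\textbf{Definitions:} \emph{Packet, Speedup, Order} --- A \emph{packet} is any distribution $q$ of the replicas, and the joint initial state is $P(0)=p\otimes q$. Its \emph{speedup} $S$ is the exponential decay rate of $\Delta(t)=\|P(t)-\pi^{\otimes n}\|_1$ divided by $\gamma$. The largest speedup over all $q$ is $S_N$. Let $\Pi$ denote the average over all permutations of the $n$ sites. A packet has \emph{order} $m$ if the $m$-site marginals of $\Pi P(0)$ equal $\pi^{\otimes m}$.

The operators $W_0$, $W_1$ and $\Pi$ commute, and $W_1\Pi=0$. Hence
\begin{align}
P(t)-\pi^{\otimes n}={}&e^{tW_0}\big[\Pi P(0)-\pi^{\otimes n}\big]\nonumber\\
&+e^{tW_1}(1-\Pi)\big[e^{tW_0}P(0)-\pi^{\otimes n}\big].
\label{eq:split}
\end{align}
The theorem of Caputo, Liggett and Richthammer~\cite{CLR} states that the interchange process on a connected graph has the same gap as the random walk, here $\kappa\alpha$. On the kernel of $\Pi$, the eigenvalues of $W_1$ are therefore at most $-\kappa\alpha$. Every packet constructed for the generator~\eqref{eq:W} below is a linear combination of products of $p$ and $\pi$. For these packets the second line of Eq.~\eqref{eq:split} is $O(e^{-(\gamma+\kappa\alpha)t})$, and so $O(e^{-n\gamma t})$.

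The gap of $W$ is $\gamma_0$, and its slowest modes are symmetric one-body observables. A packet of order $m\ge1$ is thus perfect, whatever the degeneracy of these modes.

\emph{Limits on the speedup ---}
Let $u$ be a left eigenvector of $w$ with eigenvalue $\lambda$, such that $\mathrm{Re}\,\lambda=-\gamma$ and $a_0=\langle u\rangle_p\ne0$. The elementary symmetric polynomial $e_k$ of $u(x_0),\dots,u(x_N)$ is a left eigenvector of $W$ with eigenvalue $k\lambda$. If its initial mean is nonzero for some $k\ge1$, then $S\le k$. In particular the equilibrium packet $q=\pi^{\otimes N}$ has $S=1$. For any packet,
\begin{equation}
\sum_{k=0}^{n}\langle e_k\rangle z^k=(1+a_0z)\Big\langle\prod_{i=1}^N\big[1+zu(x_i)\big]\Big\rangle_q .
\end{equation}
This polynomial vanishes at $z=-1/a_0$, so it is not identically $1$. Therefore
\begin{equation}
S_N\le N+1 .
\label{eq:ceiling}
\end{equation}

Now let the replicas be independent, with means $a_i=\langle u(x_i)\rangle$. If $\sum_{i=0}^Na_i\ne0$, then $S\le1$. Otherwise the observable $\sum_{i\ne j}u(x_i)\bar u(x_j)$, whose eigenvalue is $-2\gamma$, has mean $-\sum_i|a_i|^2\ne0$. Thus
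\begin{equation}
S\le2\quad\text{for independent replicas.}
\label{eq:two}
\end{equation}
This includes all noninteracting Boltzmann packets, even with a separate temperature for each replica. Cancelling the slow mode necessarily leaves its second harmonic behind.

\emph{Existence of packets of any order ---}
Choose numbers $0\le f_-<1<f_+$ with $f_-\pi\le p\le f_+\pi$, and define the two probability distributions
\begin{equation}
\chi_0=\frac{f_+\pi-p}{f_+-1},\qquad \chi_1=\frac{p-f_-\pi}{1-f_-}.
\end{equation}
With $r=(1-f_-)/(f_+-f_-)$ and $h=rf_+$, we have
\begin{equation}
\pi=(1-r)\chi_0+r\chi_1,\qquad p=(1-h)\chi_0+h\chi_1 .
\label{eq:labels}
\end{equation}
We may thus think of each site as carrying a label $\nu_i\in\{0,1\}$ and being in the state $\chi_{\nu_i}$.

Prepare the packet by drawing $k\in\{0,\dots,N\}$ with probability $Q_k$ and giving the label $1$ to $k$ replicas. Set
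\begin{equation}
A(z)=1-r+rz,\qquad H(z)=1-h+hz,
\end{equation}
and $Q(z)=\sum_kQ_kz^k$. The total label $\sum_i\nu_i$ has generating function $HQ$. Its equilibrium counterpart is $A^n$, with coefficients $b_k=\binom nk r^k(1-r)^{n-k}$. We require
\begin{equation}
HQ=A^n+V,\qquad V(z)=O\big((z-1)^{m+1}\big),
\label{eq:moment}
\end{equation}
with $m\le N$. Equivalently, $\sum_kV_kF(k)=0$ for every polynomial $F$ of degree at most $m$.

To see the effect of this condition, write $\chi_\nu=\pi+(\nu-r)D$, where $D=(p-\pi)/(h-r)$, and let $D_t=e^{tw}D$. Expanding the product over sites gives
\begin{align}
e^{tW_0}\big[\Pi P(0)-\pi^{\otimes n}\big]
=\sum_{k\ge1}c_k\,\Pi\big[D_t^{\otimes k}\otimes\pi^{\otimes(n-k)}\big],
\label{eq:expand}
\end{align}
with $c_k=\langle e_k(\nu_0-r,\dots,\nu_N-r)\rangle$. This $e_k$ is a polynomial of degree $k$ in the total label, with zero mean in equilibrium. Condition~\eqref{eq:moment} therefore says that $c_1=\dots=c_m=0$. The packet then has order $m$, and Eq.~\eqref{eq:split} gives
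\begin{equation}
S\ge m+1 .
\end{equation}
The whole difficulty is to satisfy Eq.~\eqref{eq:moment} with $Q_k\ge0$.

A simple solution works for every $N$. Take $f_-=0$ and $f_+=M\equiv\max\{2,\max_xp(x)/\pi(x)\}$, so that $r=1/M$ and $H=z$. Let $m+1=\lfloor n/(M-1)\rfloor$, assumed positive, and $V=-(1-r)^n(1-z)^{m+1}$. The constant term of $A^n+V$ vanishes. Its other coefficients are nonnegative, because $\binom{m+1}{k}\le\binom nk(M-1)^{-k}$. Hence $Q=(A^n+V)/z$ is a packet, and for every target and initial state
\begin{equation}
S_N\ge\Big\lfloor\frac{N+1}{M-1}\Big\rfloor .
\label{eq:explicit}
\end{equation}

When $p\le2\pi$, this meets the ceiling~\eqref{eq:ceiling}:
\begin{equation}
S_N=N+1\quad\text{for all }N .
\label{eq:exact}
\end{equation}
In this case $\chi_1=p$, and $\chi_0=2\pi-p$ is its mirror image. The roots of $Q=[(1+z)^n-(1-z)^n]/(2^nz)$ are $\pm i\tan(\pi j/n)$, so
\begin{equation}
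Q(z)=\prod_{j=1}^{\lfloor N/2\rfloor}\Big[\sin^2\frac{\pi j}{n}+z^2\cos^2\frac{\pi j}{n}\Big].
\label{eq:pairs}
\end{equation}
The optimal packet can thus be assembled from independent pairs. Both members of pair $j$ are put in the state $p$ with probability $\cos^2(\pi j/n)$, and both in the mirror state otherwise. If $N$ is odd, the last replica is in the mirror state. Pair correlations, the least that can evade Eq.~\eqref{eq:two}, already reach the absolute limit.

\emph{Optimal speedup far from equilibrium ---}
We now turn to our main result. Let $p$ be strictly positive, as it is for a thermal target at any nonzero temperature. Take $f_-$ and $f_+$ to be the minimum and maximum of $p/\pi$, and suppose that $f_+>2$. Define
\begin{equation}
\rho=\frac{r}{1-r},\qquad \eta=\frac{f_-}{f_+},\qquad B(\xi)=\frac{\xi+\rho}{1+\rho\xi},
\end{equation}
and
\begin{equation}
s=1-\max_{0<\xi<1}\frac{\ln\big[(1-\eta)/(B(\xi)+\eta)\big]}{\ln(1/\xi)} .
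\label{eq:s}
\end{equation}
Then $2r<s<1$, and
\begin{align}
\liminf_{N\to\infty}S_N/N&\ge s\quad\text{for every target,}\label{eq:lower}\\
\lim_{N\to\infty}S_N/N&=s\quad\text{for two-level targets.}\label{eq:upper}
\end{align}
Every pair $f_\pm$ occurs for some two-level target. No better guarantee than Eq.~\eqref{eq:lower} can therefore be given in terms of $f_\pm$, and the threshold $f_+=2$ is sharp.

Three elementary facts are used in the proof. First, the condition $f_+>2$ is equivalent to $\rho+2\eta<1$. The root of $H$ is $z_0=-\eta/\rho$, and $A(z_0)=(1-r)(1-\eta)$.

Second, if $Y=HU$ for a polynomial $U$, a telescoping sum gives
\begin{equation}
\sum_{l\le k}Y_lz_0^l=(1-h)\,U_kz_0^k .
\label{eq:tele}
\end{equation}

Third, the function $\varphi(x)=\ln[(B(e^x)+\eta)/(1-\eta)]$ has slope
\begin{equation}
\varphi'(\ln\xi)=\frac{1-\rho^2}{(1+\rho\xi)\,[(\rho+\eta)/\xi+1+\rho\eta]} .
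\end{equation}
The denominator has a negative derivative for $0<\xi<1$, so $\varphi''>0$ for $x<0$. The same formula with $\eta=0$ shows that $\ln B(e^x)$ is convex, with slope $1-2r$ at $x=0$. Hence
\begin{equation}
B(\xi)\ge\xi^{1-2r}\qquad(0<\xi\le1).
\label{eq:Bbound}
\end{equation}
Since $\varphi(-\infty)<0<\varphi(0)$, the maximum $\sigma=1-s$ in Eq.~\eqref{eq:s} is positive and is attained at some $\xi_*\in(0,1)$. Equation~\eqref{eq:Bbound} gives $\sigma<1-2r$. By the definition of $\sigma$,
\begin{equation}
B(\xi)+\eta\ge(1-\eta)\,\xi^{\sigma},
\label{eq:tangent}
\end{equation}
with equality at $\xi_*$, so that $\varphi'(\ln\xi_*)=\sigma$.

\emph{Construction of the packet ---}
To prove Eq.~\eqref{eq:lower}, fix $\sigma'$ slightly larger than $\sigma$. Choose $\xi\in(\xi_*,1)$ with $\varphi'(\ln\xi)=\sigma'$, and let $d=\lfloor\sigma'n\rfloor$. We write $[\zeta^d]$ for the coefficient of $\zeta^d$ in a power series.

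The map $B$ sends the circle $|\zeta|=\xi$ to a circle centered on the positive real axis. On $|\zeta|=\xi$, the modulus $|B+\eta|$ is therefore largest only at $\zeta=\xi$. Laplace's method, applied to Cauchy's formula, gives
\begin{equation}
\Phi\equiv[\zeta^d]\big(B(\zeta)+\eta\big)^n\sim\frac{(B(\xi)+\eta)^n\,\xi^{-d}}{\sqrt{2\pi n\,\varphi''(\ln\xi)}} .
\end{equation}
By Eq.~\eqref{eq:tangent} and $\sigma'>\sigma$, the number $\epsilon_n=(1-\eta)^n/\Phi$ is exponentially small in $n$. We choose
\begin{equation}
V(z)=-\epsilon_n(1-r)^n\,[\zeta^d]\big(B(\zeta)-\rho z\big)^n .
\label{eq:V}
\end{equation}

This polynomial has three properties.

(i) It has a zero of multiplicity at least $n-d$ at $z=1$. Indeed, $B(\zeta)-\rho z=\rho(1-z)+O(\zeta)$.

(ii) It satisfies $V(z_0)=-A(z_0)^n$, because $-\rho z_0=\eta$.

(iii) Its coefficients obey $|V_k|\le\epsilon_nb_k$. Indeed, $|V_k|=\epsilon_nb_k\,|[\zeta^d]B^{n-k}|$, and $|B|=1$ on the unit circle.

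By (i) and (ii), $Q=(A^n+V)/H$ is a polynomial of degree at most $N$, with $Q(1)=1$, that satisfies Eq.~\eqref{eq:moment} with $m+1=n-d$. To check positivity, write $Q=Q^{(0)}+Q^{(1)}$, where
\begin{equation}
Q^{(0)}=\frac{A^n-A(z_0)^n}{H},\qquad Q^{(1)}=\frac{V-V(z_0)}{H}.
\end{equation}
Since $A-H/f_+=A(z_0)$, we have $Q^{(0)}=n\int_0^{1/f_+}(A-tH)^N\dd t$. Its coefficients are
\begin{align}
Q^{(0)}_k={}&\binom Nk r^k(1-r)^{N-k}\nonumber\\
&\times n\int_0^{1/f_+}(1-tf_+)^k(1-tf_-)^{N-k}\,\dd t .
\label{eq:Q0}
\end{align}
The second line is at least $1/f_+$, so $Q^{(0)}_k\ge b_k/(nf_+)$.

For the remainder, Eq.~\eqref{eq:tele} gives two expressions,
\begin{equation}
(1-h)Q^{(1)}_kz_0^k=\sum_{l\le k}V_lz_0^l-V(z_0)=-\sum_{l>k}V_lz_0^l .
\end{equation}
The sequence $b_l|z_0|^l=(1-r)^n\binom nl\eta^l$ is unimodal. We use the first expression when $k$ is before its peak, noting that $|V(z_0)|=(1-\eta)^nb_0$, and the second otherwise. In both cases (iii) yields
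\begin{equation}
|Q^{(1)}_k|\le\frac{n\epsilon_n+(1-\eta)^n}{1-h}\,b_k .
\end{equation}
This is exponentially smaller than $Q^{(0)}_k$, uniformly in $k$. For large $n$ all $Q_k$ are thus positive, and $S_N\ge n-d\ge(1-\sigma')n$. Letting $\sigma'\downarrow\sigma$ proves Eq.~\eqref{eq:lower}.

\emph{Optimality ---}
For a two-level target the labels are the levels themselves, and $\nu-r$ is a left eigenvector with eigenvalue $-\gamma$. Any packet with $S>m$ must then have $c_1=\dots=c_m=0$. Its label distribution $Q$ therefore satisfies Eq.~\eqref{eq:moment}.

Suppose that $S_N>(1-\sigma')n$ for infinitely many $n$, where now $0<\sigma'<\sigma$. Let $a$ be the largest even integer such that $N_0=n-a$ obeys $(1-2r)N_0\ge\sigma'n$. Both $a$ and $N_0$ grow linearly with $n$. Put
\begin{equation}
j=\lfloor rN_0\rfloor,\qquad d=N_0-2j .
\end{equation}
Then $0\le d-(1-2r)N_0<2$ and $d=\sigma'n+O(1)$. Moreover, Eq.~\eqref{eq:moment} holds with $m=a+2j=n-d$. We claim that for $0\le l<a$
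\begin{equation}
|V_l|\le n^{O(1)}\,b_l\,B(\xi_*)^{n-l}\,\xi_*^{-d},
\label{eq:claim}
\end{equation}
with constants independent of $l$ and $n$.

Granting this, we apply Eq.~\eqref{eq:tele} to $HQ$ at the odd index $k=a-1$. Since $Q_k\ge0$ and $z_0<0$, we find $\sum_{l<a}(b_l+V_l)z_0^l\le0$. Consequently
\begin{equation}
A(z_0)^n\le\sum_{l<a}|V_l||z_0|^l+\sum_{l\ge a}b_l|z_0|^l .
\end{equation}
For $l\ge a$, Eq.~\eqref{eq:Bbound} gives $B(\xi_*)^{n-l}\xi_*^{-d}\ge1$. Inserting this and Eq.~\eqref{eq:claim}, and summing the binomial series, we obtain
\begin{equation}
(1-\eta)^n\le n^{O(1)}\big(B(\xi_*)+\eta\big)^n\xi_*^{-d}.
\end{equation}
The right side equals $n^{O(1)}(1-\eta)^n\xi_*^{(\sigma-\sigma')n}$, which is impossible for large $n$. This proves Eq.~\eqref{eq:upper}.

It remains to establish Eq.~\eqref{eq:claim}. We use the Krawtchouk polynomial
\begin{equation}
K(x)=[\zeta^j]\big(1+(1-r)\zeta\big)^x(1-r\zeta)^{N_0-x}.
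\end{equation}
It has degree $j$ and equals $e_j(\nu_1-r,\dots,\nu_{N_0}-r)$ when $x=\sum_i\nu_i$. Its mean square under $\mathrm{Bin}(N_0,r)$ is $\binom{N_0}{j}[r(1-r)]^j\le(1-r)^{-d}$. The polynomial
\begin{equation}
F(k)=k(k-1)\cdots(k-a+1)\,K(k-a)^2
\end{equation}
has degree $m$ and is nonnegative at $k=0,\dots,n$. Writing $X_k=b_k+V_k\ge0$, we thus have
\begin{equation}
\sum_kX_kF(k)=\sum_kb_kF(k)\le\frac{n!}{N_0!}\,r^a(1-r)^{-d}.
\end{equation}

Fix $l<a$, and set $c=a-l$ and $n'=n-l$. The polynomial $F_l(k)=F(k)/(k-l)$ vanishes at all other integers in $[0,a)$, and $0\le F_l\le F$ for $k\ge a$. From $\sum_kV_kF_l(k)=0$ and $|V_k|\le X_k+b_k$, it follows that
\begin{equation}
|V_l|\;l!\,(c-1)!\,K(-c)^2\le2\,\frac{n!}{N_0!}\,r^a(1-r)^{-d}.
\end{equation}
Here $|K(-c)|=(1-r)^jG$, with $G=[\zeta^j](1+\rho\zeta)^{n'}(1-\zeta)^{-c}$. Rearranging,
\begin{equation}
\frac{|V_l|}{b_l}\le\frac{2c}{G^2}\binom{n'}{c}\rho^c(1+\rho)^{2N_0}.
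\label{eq:ratio}
\end{equation}

Define $v\in(0,1)$ by either of the equivalent relations
\begin{equation}
\frac{c}{n'}=\frac{\rho(1-v)^2}{Z},\qquad\frac{N_0}{n'}=\frac{v(1+\rho)^2}{Z},
\label{eq:saddle}
\end{equation}
where $Z=(1+\rho v)(\rho+v)$. The second relation shows that $v$ is bounded away from zero. The inequality $\binom{n'}{c}\le(c/n')^{-c}(N_0/n')^{-N_0}$ gives
\begin{equation}
\binom{n'}{c}\rho^c(1+\rho)^{2N_0}\le Z^{n'}(1-v)^{-2c}v^{-N_0}.
\label{eq:num}
\end{equation}

Next, $Gv^j(1-v)^c(1+\rho v)^{-n'}$ is the probability that $J_1+J_2=j$ for two independent variables. Here $J_1\sim\mathrm{Bin}(n',\rho v/(1+\rho v))$, and $J_2$ is negative binomial with mean $cv/(1-v)$. By Eq.~\eqref{eq:saddle}, their means add up to $rN_0$. Keep only the event $J_2=i$, $J_1=j-i$, where $i=\lfloor cv/(1-v)\rfloor$.

The value $j-i$ is within one of the mean of $J_1$, whose success probability is bounded away from $0$ and $1$. Its probability is thus at least a constant times $n^{-1/2}$. Also,
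\begin{equation}
\Pr(J_2=i)=\frac{c}{c+i}\Pr\big[\mathrm{Bin}(c+i,v)=i\big]\ge\frac{1}{n(n+1)},
\end{equation}
because $i=\lfloor(c+i+1)v\rfloor$ is a mode of this binomial and $c+i\le n$. Therefore
\begin{equation}
G\ge n^{-O(1)}(1+\rho v)^{n'}(1-v)^{-c}v^{-j}.
\label{eq:den}
\end{equation}

Equations~\eqref{eq:ratio}, \eqref{eq:num} and \eqref{eq:den} combine to give $|V_l|\le n^{O(1)}b_lB(v)^{n'}v^{-d}$. Finally, Eq.~\eqref{eq:saddle} implies $n'vB'(v)/B(v)=(1-2r)N_0$. By the convexity of $\ln B(e^x)$, the point $v$ minimizes $B(\xi)^{n'}\xi^{-(1-2r)N_0}$ on $(0,1]$. We may thus replace $v$ by $\xi_*$ at the cost of a bounded factor, which proves Eq.~\eqref{eq:claim}.

\emph{Qubit realization ---}
Consider cooling a qubit of gap $\epsilon$ from inverse temperature $\beta_s$ to $\beta_b$. Then $h$ and $r$ are the initial and final excited populations, and
\begin{equation}
\rho=e^{-\beta_b\epsilon},\qquad\eta=e^{-(\beta_b-\beta_s)\epsilon}.
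\end{equation}
The condition $f_+\le2$ reads $h\le2r$. This is exactly the range in which the one-qubit packet of Ref.~\cite{KV}, with population $2r-h$, is physical. That packet is the case $N=1$ of Eq.~\eqref{eq:exact}.

For $N=2$, Eq.~\eqref{eq:pairs} gives a simple recipe. With probability $3/4$, prepare both qubits with population $2r-h$. With probability $1/4$, make both as hot as the target. This triples the joint relaxation rate, which no number of independent qubits can do.

For $h>2r$ no single qubit is a perfect packet, and Eq.~\eqref{eq:s} gives the optimum for large packets. As an example, take $h=4r$ and let $r\to0$, so that $\rho\to0$ and $\eta\to1/4$. The maximum is at $\xi_*=1/8$, and $s\to2/3$. This is twice the slope of the elementary bound~\eqref{eq:explicit}.

\emph{Boltzmann packets of any order ---}
Let $w$ obey detailed balance at $T_b$ with energies $E_S$. Equation~\eqref{eq:two} rules out large speedups for noninteracting Boltzmann packets. We now show that an interacting packet, prepared at any prescribed finite temperature $T_p>0$ other than $T_b$, can reproduce any strictly positive $q$.

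The packets above are strictly positive if the labels are assigned to random positions. For $f_+>2$ this is because all $Q_k>0$. For $f_+<2$ it is because $Q_0>0$ and $\chi_0>0$. At $f_+=2$ one may use the construction with a slightly larger bound $f_+$.

Add to the replica configuration $\bm x=(x_1,\dots,x_N)$ an internal variable $y\in\{1,\dots,g\}$, and take
\begin{equation}
E_C(\bm x,y)=\sum_{i=1}^NE_S(x_i)-T_b\ln\mu(y|\bm x),
\end{equation}
where each $\mu(\cdot|\bm x)$ is a positive probability vector. At $T_b$ the marginal of $\bm x$ is $\pi^{\otimes N}$. At $T_p=T_b/\theta$ it is proportional to $\pi^{\otimes N}(\bm x)^\theta\sum_y\mu(y|\bm x)^\theta$. As $\mu(\cdot|\bm x)$ varies, the sum takes every value strictly between $1$ and $g^{1-\theta}$. For large $g$ we can therefore choose $\mu$ so that this marginal equals $q$.

Let $(x_0,\bm x)$ evolve under $W$. Redraw $y$ from $\mu(\cdot|\bm x)$ whenever $\bm x$ changes, and also at an independent rate $\Gamma\ge n\gamma$. These rates obey detailed balance for the additive energy $E_S+E_C$. After the first redraw, the conditional law of $y$ is $\mu$. The full state thus differs from $P(t)\mu$ by at most $2e^{-\Gamma t}$ in norm, and the gap and the speedup are unchanged.

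It follows that every finite target, at any initial temperature $T_s>0$ other than $T_b$, has perfect Boltzmann packets with arbitrarily large speedup. The price is a many-body packet Hamiltonian designed for that $T_s$.

\emph{Finite times and preparation cost ---}
The gain is not confined to asymptotically late times. Let the labels be assigned to random positions. A permutation of $P(0)$ then depends only on where it sends the target, and under $W_1$ this position performs a random walk with gap $\kappa\alpha$. The second line of Eq.~\eqref{eq:split} thus has norm at most $\sqrt n\,e^{-\kappa\alpha t}$. In Eq.~\eqref{eq:expand} we have $|c_k|\le\binom nk$, and Chernoff's bound gives
\begin{equation}
\Delta(t)\le\left[\frac{e\,n\,\Delta_0(t)}{(m+1)(h-r)}\right]^{m+1}+\sqrt n\,e^{-\kappa\alpha t}.
\end{equation}
Since $m$ is proportional to $n$, the factor multiplying $\Delta_0$ stays bounded as $N$ grows. Apart from the exchange term, reaching a tolerance $\delta$ takes only as long as the bare target needs to reach a constant times $\delta^{1/(m+1)}$. For the packet~\eqref{eq:pairs}, $\Pi P(0)=\pi^{\otimes n}-(\pi-p)^{\otimes n}$, and the first term can be replaced by $\Delta_0(t)^{N+1}$.

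The free energy stored in the packet need not grow with the speedup. The integrand in Eq.~\eqref{eq:Q0} is at most $e^{-Nf_-t}$, and $\pi^{\otimes N}$ corresponds to $Q=A^N$. The packet built from Eq.~\eqref{eq:V} therefore obeys $q\le[1+o(1)]\,\pi^{\otimes N}/f_-$. Its excess free energy satisfies
\begin{equation}
T_b\,D_{\rm KL}(q\|\pi^{\otimes N})\le T_b\ln(1/f_-)+o(1).
\end{equation}

\emph{Imperfect replicas and quantum targets ---}
Exact replicas are not required. Let $q$ be a strictly positive packet of order $m\le N$, and let $0<R<(m+1)\gamma_0$. Then every generator close enough to $W$ has a packet that relaxes at rate at least $R$.

To prove this, increase $R$ slightly if necessary so that it is not a decay rate of $W$. Let $\mathcal U$ be the span of the left eigenvectors with rates below $R$, including the constant. By Eq.~\eqref{eq:fast}, each $O\in\mathcal U$ is symmetric, and it is a sum of terms involving at most $m$ sites. The packet solves the linear equations $\langle O\rangle_{p\otimes q}=\langle O\rangle_{\pi^{\otimes n}}$ for $O\in\mathcal U$.

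These equations on $q$ have full rank. Indeed, expand $O\ne0$ in $k$-body terms with zero $\pi$-mean in each variable. Averaging $x_0$ over $p$ leaves the top-order terms on the replicas intact, and changes only terms of lower order. The result is nonzero because $m\le N$.

The space $\mathcal U$ and the stationary state depend continuously on the generator~\cite{Kato}. The perturbed equations therefore have a solution near $q$, which is still positive. Large speedups thus occur on an open set of generators, which includes unequal replicas and weak energetic interactions.

The ceilings~\eqref{eq:ceiling} and~\eqref{eq:two} and the constructions leading to Eqs.~\eqref{eq:explicit}, \eqref{eq:exact} and~\eqref{eq:lower} use only linearity and positivity. They hold equally for a diagonalizable Lindblad generator that relaxes to a full-rank state. One reads $f_-\pi\le p\le f_+\pi$ as operator inequalities, $\tau_{ij}$ as conjugation by the swap, $\bar u$ as $u^\dagger$, and $\|\cdot\|_1$ as the trace norm. The resulting packets are separable, so no entanglement is needed.

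\emph{Relation to other work and outlook ---}
The packet concept and the two-qubit mirror packet are due to Klich and Vucelja~\cite{KV}. Several slow modes have been suppressed before by acting on the relaxing system itself, through temperature protocols~\cite{GalRaz} or quantum state preparation~\cite{Beato,Benjadi}. Constraints on which states can cancel the slowest mode were studied in Ref.~\cite{Dourado}, and correlation-enabled Mpemba effects in Ref.~\cite{Alyuruk}. The reset protocol of Ref.~\cite{Lejeune} uses an ancilla and a gate to turn local coherences into faster two-body ones. Here the target is untouched before coupling, and the speedup is unbounded.

The mathematical tools also have precedents. The splitting~\eqref{eq:labels} is in the spirit of the convex split lemma~\cite{ADJ}, which dilutes a state approximately among equilibrium copies. Packets of order $m$ correspond to $m$-wise independent labels, and test polynomials built from squares are standard in that subject~\cite{BGP,PYY}. For $f_-=0$, Eq.~\eqref{eq:moment} asks for such labels that are never all zero, a question studied in Ref.~\cite{BGP}. We claim no novelty for the elementary label distribution behind Eq.~\eqref{eq:explicit}, which at $M=2$ is the familiar parity distribution. A factorization over imaginary roots like Eq.~\eqref{eq:pairs} appears in the moment-matching examples of Ref.~\cite{DKS}. Coefficients of powers of the Blaschke factor $B$ are analyzed in Refs.~\cite{SZ,BFZ}. To our knowledge, the packet laws derived here, and in particular the solution~\eqref{eq:s} of the moment problem~\eqref{eq:moment} for $f_->0$, are new.

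Our results have a definite scope. They concern the coupling~\eqref{eq:W}, its small perturbations and its Boltzmann realization, and not an arbitrary prescribed joint generator. As in Ref.~\cite{KV}, the packet is matched to a known target state, and the speedup refers to the joint system. The marginal of the target alone is already fast at order one; higher orders also remove the slow correlations among target and replicas. For a given target with more than two levels and $f_+>2$, we have placed the optimal slope between $s$ and $1$ but have not determined it. Finally, for an extended target $f_+$ is typically exponential in the volume, and exchanging whole configurations is nonlocal. Whether local exchanges and locally correlated packets can retain an unbounded speedup is a natural next question.

\end{document}
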